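\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark1}[theorem]{Remark}
\newenvironment{remark}{\begin{remark1}\rm}{\end{remark1}}
\newenvironment{proof}%
{\par\addvspace\baselineskip\noindent\textsc{Proof}\quad}%
{\hspace*{\fill}$\Box$\par\addvspace\baselineskip}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\RHT}{\textsc{rht}}

\title{Necessary and sufficient conditions for existence of robust
relative homoclinic trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a smooth action of a compact
Lie group $G$ to support a robust relative homoclinic trajectory (RHT) with
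prescribed symmetries. This closes a gap left by Ashwin and Montaldi, and
determines which of their homoclinic triples occur. We then show that $G$ has an
action with a robust RHT if and only if it is neither abelian nor a finite
soluble group in which normality is transitive. Every such $G$ has a
representation with a robust homoclinic attractor. For finite $G$ this can be
found in dimension less than $11\sqrt{|G|}$, which is optimal up to the constant.
\end{abstract}

\section{Introduction}

Symmetry can make a homoclinic connection persist under perturbation, as in the
cycle of Guckenheimer and Holmes \cite{GH}. It is natural to ask how much
symmetry, and of what kind, this requires.

To be precise, let a compact Lie group $G$ act smoothly on a manifold $M$, and
let $v$ be an equivariant vector field. A \emph{relative equilibrium} is a
flow-invariant group orbit $X=Gx$. A \emph{relative homoclinic trajectory} (\RHT)
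is a trajectory outside $X$ that tends to $X$ in both time directions. Ashwin and
Montaldi \cite{AM} attach to an \RHT\ from $x$ to $gx$ the triple $(K,g,H)$,
where $K$ is the isotropy of the trajectory and $H$ that of $x$. The element $g$
is called the \emph{twist}. Throughout we write
\[
K'=g^{-1}Kg .
\]
They show that the triple of a robust \RHT\ is a \emph{homoclinic triple}, which
amounts to saying that $K$ and $K'$ lie in $H$ and are not conjugate in $H$.
Their existence theorem \cite[Theorem 4.1]{AM} assumes in addition that
\begin{description}
\item[HTL] $K$ and $K'$ are normal in $H$;
\item[HTG] a path of points with isotropy $K$ joins $x$ to $gx$.
\end{description}
For finite $G$ they deduce that triples satisfying [HTL] occur in a
representation of dimension $2|G|$. They leave open the following questions.
\begin{itemize}
\item What condition is both necessary and sufficient?
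\item How small can the representation be?
\item How common are the groups that admit robust \RHT s?
\end{itemize}
The closest later work that we know of classifies the finite subgroups of $O(4)$
and $O(5)$ admitting \emph{simple} homoclinic cycles; see Sottocornola
\cite{So03,So05} and Podvigina \cite{Po}, and see \cite{PC} for heteroclinic
cycles. Here we restrict neither the dimension nor the type of cycle.

Section~\ref{secgeom} answers the first question for every action of every
compact Lie group (Theorem~\ref{thmmain}). In Section~\ref{secconst} we deduce
that a triple occurs in some action exactly when a representation of $H$
distinguishes $K$ from $K'$ by the dimensions of their fixed point spaces. For
finite $G$ it then occurs in dimension less than $15\sqrt{|G|}$
(Theorem~\ref{thmtriples}). We also construct attractors
(Theorem~\ref{thmattr}). Section~\ref{secclass} classifies the groups that admit
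robust \RHT s (Theorem~\ref{thmgroups}) and shows that they include almost all
finite groups. Section~\ref{secdiscuss} lists what remains open.

We begin with two examples, which show the obstructions that any criterion has to
detect.

\subsection{A homoclinic triple that never occurs}\label{secgass}

Let $H=GL_3(\F_2)$ and $G=H\rtimes\langle g\rangle$, where the involution $g$
acts by inverse transposition. Let $K<H$ be the stabilizer of a nonzero vector,
so that $K'$ is the stabilizer of a nonzero linear form. Since $K$ fixes no
nonzero form, $(K,g,H)$ is a homoclinic triple. But every matrix fixes as many
forms as vectors, so the permutation representations on $H/K$ and $H/K'$ are
isomorphic. (This is a classical example of Gassmann equivalence \cite{Gas,Per}.)
Thus $K$ and $K'$ have fixed point spaces of equal dimension in every
representation of $H$. By Theorem~\ref{thmtriples}, no action of $G$ has a robust
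\RHT\ with this triple.

\subsection{An obstruction from a simple eigenvalue}\label{secsimple}

Let $G=\D_4\times\Z_2$ act on points $(z_1,z_2,w,y)\in\R^4$, with generators
sending this point to
\[
\rho:(-z_2,z_1,-w,y),\qquad \kappa:(z_1,-z_2,w,y),\qquad \sigma:(z_1,z_2,w,-y).
\]
Take $x=(0,0,1,0)$, $H=\langle\kappa,\rho^2,\sigma\rangle$,
$K=\langle\kappa\rangle$ and $g=\rho$. This homoclinic triple satisfies [HTL]
because $H$ is abelian, and the path $(\sin\pi t,0,\cos\pi t,\sin\pi t)$ gives
[HTG]. However, an equivariant vector field has $\dot y=hy$ with $h$ an invariant
function. On the group orbit of a hyperbolic equilibrium in $\Fix(H)$, the
function $h$ is a nonzero constant. A trajectory with isotropy $K$ has $y\neq0$,
so it cannot tend to that orbit in both time directions.

Hence Theorem 4.1 of \cite{AM} needs a correction: connections in $\Fix(K)$ may
be forced to have isotropy larger than $K$. Remark~\ref{rmkAM} recovers its
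conclusion for finite $G$ when $K$ and $K'$ generate $H$.

\section{The geometry of robust connections}\label{secgeom}

Vector fields on $M$ are smooth and equivariant, subgroups are closed, and
representations are real and finite dimensional. If a group acts on $Y$, then
$Y_K$ is the set of points with isotropy exactly $K$. For a representation $Y$ we
put $d_K(Y)=\dim\Fix(K,Y)$. We write $N^0$ for the identity component of
$N_G(K)$. The facts on group actions used below are in \cite{Br}.

Fix an invariant metric and a point $x$ with isotropy $H$. Let $X=Gx$, and let
$E=(T_xX)^\perp$ be the slice representation of $H$. The exponential map
identifies a small ball $B\subset E$ with a slice, and $G\times_HB$ with a
\emph{tube} around $X$. In the tube, $v=v_T+v_N$, where $v_T$ is tangent to the
group orbits and $v_N$ is tangent to the translates of $B$. Trajectories of $v$
there have the form $f(t)y(t)$, with $f(t)\in G$ and $y(t)$ a trajectory of the
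$H$-equivariant field $v_N$ on $B$ \cite{Kr}.

As in \cite{AM}, we consider only normally hyperbolic relative equilibria. This
means that $0$ is a hyperbolic zero of $v_N$. It gives an $H$-invariant splitting
$E=U\oplus S$ into unstable and stable spaces. By the stable manifold theorem we
can choose \emph{adapted} equivariant coordinates $y=(u,s)$ and an invariant
norm. In these the local invariant manifolds are $U\cap B$ and $S\cap B$, and
along trajectories $|u|$ increases and $|s|$ decreases when they are nonzero. The
change of coordinates has derivative the identity at $0$.

The components of $X\cap\Fix(K)$ are orbits of $N^0$. If $K,K'<H$, the parts of
$\Fix(K)$ in the tube lying over $N^0x$ and $N^0gx$ are the relatively open sets
\begin{equation}\label{eqpieces}
N^0\Fix(K,B)\qquad\text{and}\qquad N^0g\Fix(K',B).
\end{equation}
We say that an \RHT\ $\gamma$ has \emph{triple $(K,g,H)$ at $x$} if it has
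isotropy $K$, and $\alpha(\gamma)\subset N^0x$ and $\omega(\gamma)\subset N^0gx$.
For finite $G$ this is the definition in \cite{AM}. In general the factor $N^0$
is needed because perturbations cause drift along group orbits. Every \RHT\ has a
triple for suitable $x$ and $g$.

The \RHT\ is \emph{robust} if every $v'$ close to $v$ has an \RHT\ with the same
triple at the nearby zero $x'$ of $v'_N$. The choice of topology will not matter.
We prove necessity using only $C^\infty$-small perturbations supported in a fixed
compact set, and sufficiency for all perturbations that are $C^1$-small on a
certain compact set.

The quotient $Q=M_K/N_G(K)$ is a manifold, namely the stratum of type $K$ in
$M/G$. The projection $\pi:M_K\to Q$ is a principal $N_G(K)/K$-bundle, and $v$
induces a vector field $\bar v$ on $Q$. Conversely, any compactly supported field
on $Q$ is induced by a field on $M$ supported as near as we like to the
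corresponding group orbits: lift it horizontally to $GM_K$, extend it over an
invariant tubular neighbourhood, and cut it off. The tube determines two open
subsets
\[
Q_-=B_K/N_H(K),\qquad Q_+=B_{K'}/N_H(K')
\]
of $Q$. They are disjoint if $K$ and $K'$ are not conjugate in $H$. We put
$q=d_K(E)-\dim N_H(K)/K$, the dimension of $Q_-$.

Given a splitting $E=U\oplus S$, a \emph{connecting path} is a smooth path
$c:[0,1]\to M$ from $x$ to $gx$, with isotropy $K$ on $(0,1)$, such that
\[
c'(0)=u,\qquad c'(1)=-gs\qquad\text{for some nonzero } u\in U_K,\ s\in S_{K'} .
\]
It is \emph{simple} if $\pi\circ c$ is an injective immersion on $(0,1)$.

\begin{theorem}\label{thmmain}
Let a compact Lie group $G$ act on $M$, let $x\in M$ have isotropy $H$, and
suppose $K,K'<H$. There is a vector field on $M$ having a robust \RHT\ with
triple $(K,g,H)$ at $x$ if and only if there is an $H$-invariant splitting
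$E=U\oplus S$ such that
\begin{description}
\item[HTI] $d_K(U)-d_{K'}(U)>\dim N_H(K)/K$;
\item[HTP] there is a simple connecting path.
\end{description}
These are exactly the splittings that occur as unstable and stable spaces.

If $q\geq3$, the word `simple' may be omitted. If $q\leq2$, it may be omitted at
the cost of replacing $g$ by $\nu g$ for some $\nu\in N_G(K)$.
\end{theorem}

Condition [HTI] is a form of the dimension count in the proof of
\cite[Theorem 4.1]{AM}, with a term for the group directions. The perturbation
argument below follows the equivariant Kupka--Smale theorem of Field \cite{Fi}.

\begin{proof}
In adapted coordinates, let $L_-\subset Q_-$ and $L_+\subset Q_+$ be the images
of the points of $U_K$ and $S_{K'}$ with $0<|y|<\epsilon$. Here $\epsilon$ is
small enough that $B$ contains the closed ball of radius $2\epsilon$. When they
are nonempty,
\[
\dim L_-=a:=d_K(U)-\dim N_H(K)/K,\qquad \operatorname{codim}L_+=b:=d_{K'}(U).
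\]
So [HTI] says that $a>b$. By (\ref{eqpieces}), an \RHT\ with our triple projects
to a trajectory of $\bar v$ from $L_-$ to $L_+$.

\medskip\noindent\emph{Necessity of} [HTI].
Suppose $a\leq b$. Let $\mathcal P$ be the Fr\'echet space of vector fields
supported in the shell $G\cdot\{\epsilon\leq|y|\leq2\epsilon\}$. Adding
$w\in\mathcal P$ to $v$ does not change $L_\pm$. Let $\Sigma\subset L_-$ be the
hypersurface $|y|=\epsilon/2$, and let $F_w(p,t)$ be the flow of $\bar v+\bar w$
applied to $p\in\Sigma$ for time $t$. We show that for a residual set of $w$ the
image of $F_w$ misses $L_+$.

Fix $T>0$ and compact sets $C_-\subset\Sigma$, $C_+\subset L_+$ and $C\subset Q$.
Let $\mathcal B$ be the set of $w$ for which some orbit segment in $C$, of
duration at most $T$, goes from $C_-$ to $C_+$. This set is closed, and countably
many such sets cover all the $w$ that we wish to exclude. By Baire's theorem it
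suffices to show that $\mathcal B$ has empty interior.

Let $w_0\in\mathcal B$. The pairs $(p,t)$ giving such segments form a compact set
$I$. Each segment is embedded and crosses the interior of the shell. Its endpoint
can therefore be moved in any direction of $Q$ by a perturbation in $\mathcal P$
supported near a point of the crossing. By compactness there is a finite
dimensional $\mathcal P_0\subset\mathcal P$ such that
$(w,p,t)\mapsto F_{w_0+w}(p,t)$ is a submersion near $\{0\}\times I$ in
$\mathcal P_0\times\Sigma\times\R$. By Sard's theorem, for almost all small
$w\in\mathcal P_0$ the map $F_{w_0+w}$ is transverse to $L_+$ on a fixed
neighbourhood of $I$. There the preimage of $L_+$ has dimension $a-b\leq0$. It is
also invariant under small changes of $t$, so it is empty. For small $w$, every
segment in question has $(p,t)$ in this neighbourhood. Hence
$w_0+w\notin\mathcal B$, as required.

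\medskip\noindent\emph{Necessity of} [HTP].
The \RHT\ $\gamma$ projects to a trajectory of $\bar v$ that is neither
stationary nor periodic, and so to an injective immersion. For small $\epsilon$
it meets the closed $\epsilon$-tube only in its two tails. Parametrize these by
$r=|y|\in(0,\epsilon]$. The outgoing tail is then $\nu(r)\cdot r\theta(r)$, with
$\nu(r)\in N^0$ and $\theta(r)$ a unit vector in $U_K$. Keeping them unchanged
near $r=\epsilon$, reparametrize $\theta$ to be constant near $r=0$, and alter
$\nu$ within $N^0$ to equal $1$ near $r=0$. Treat the incoming tail
$\nu(r)g\cdot r\theta(r)$, where $\theta(r)\in S_{K'}$, in the same way. The new
tails are monotone in radius and lie in the disjoint sets $GU\setminus X$ and
$GS\setminus X$. Adding the endpoints gives a simple connecting path.

\medskip\noindent\emph{Sufficiency.}
By [HTI], $K$ and $K'$ are not conjugate in $H$, so $Q_-\cap Q_+=\emptyset$. We
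first straighten the ends of the path. Near $t=0$ write $c(t)=\nu(t)y(t)$, with
$\nu(t)\in N^0$, $\nu(0)=1$ and $y(t)=tu+O(t^2)\in\Fix(K,E)$. Cut off $\nu$ and
the $O(t^2)$ term on a short interval. The radius stays monotone, and the
isotropy stays $K$ because $E_K$ is an open cone in $\Fix(K,E)$. Do the same at
$t=1$. The path is still simple, and now $c(t)=tu$ and $c(1-t)=g(ts)$ for small
$t$. Choose $\epsilon$ so that $c$ meets the closed $\epsilon$-tube only in these
two rays.

Take a vector field that has $v_T=0$ and $v_N(u,s)=(u,-s)$ on the
$\epsilon$-tube. The two ends of the embedded arc $\pi\circ c$ are then
trajectories of the induced field. By adding the lift of a compactly supported
field on $Q$, supported outside the $\epsilon/2$-tube, we obtain a field $v$ for
which the whole arc is a trajectory of $\bar v$. From now on define $L_\pm$ using
the $\epsilon/2$-tube.

Outside this tube choose a flow box $(\tau,z)\in\R\times\R^{q-1}$ in which
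$\bar v=\partial_\tau$ and the arc is $z=0$. Transport the tangent spaces of
$L_-$ and $L_+$ along the arc to the box. Modulo $\bar v$ they give subspaces of
$\R^{q-1}$ of dimension $a-1$ and codimension $b$, respectively. Since
$a-1\geq b$, there is a matrix $A$ such that $e^A$ takes the first to a subspace
transverse to the second. Add to $v$ a lift of $\chi(\tau,z)Az\cdot\partial_z$,
where $\chi$ is a bump function with $\int\chi(\tau,0)\,d\tau=1$. The arc is
still a trajectory, and the flow now carries $L_-$ transversally across $L_+$
along it.

The trajectory of $v$ through a point of $c$ lies in $N^0c$, so it is an \RHT\
with the required triple. The local invariant manifolds of $v_N$ are
$H$-invariant and vary continuously in the $C^1$ topology. The transverse
intersection therefore persists for $v'$ that are $C^1$-close to $v$ on a compact
neighbourhood of $Gc$. The resulting trajectory of $v'$ still starts and ends in
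the open sets (\ref{eqpieces}), so it has the same triple at $x'$.

\medskip\noindent\emph{Omitting `simple'.}
Assume [HTI] and let $c$ be any connecting path. Straighten its ends and choose
$\epsilon$ as above. The two rays have disjoint images in $Q$, so only the middle
part of $\pi\circ c$, outside the $\epsilon$-tube, needs changing. If $q\geq3$, a
small homotopy fixed near the ends makes it an embedding. Lifting the homotopy
moves the final point by an element of $N^0$, which we undo by multiplying by a
path in $N^0$. If $q=2$, put the middle part in general position, cut out its
loops and round the corners. If $q=1$, replace it by a monotone arc. In these two
cases a lift of the new arc ends at $\nu gx$ for some $\nu\in N_G(K)$. Replacing
$g$ by $\nu g$ does not change $K'$.
\end{proof}

\begin{remark}\label{rmkAM}
Suppose that $G$ is finite, that $(K,g,H)$ is a homoclinic triple satisfying
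[HTL] and [HTG], and that $H=\langle K,K'\rangle$. Then
$\Fix(K,E)=\Fix(H,E)\oplus U$ and $\Fix(K',E)=\Fix(H,E)\oplus U'$, where $U$ and
$U'$ are nonzero and $H$-invariant, and $d_{K'}(U)=0$. So [HTI] holds, and
$U'\subset S:=U^\perp$. Isotropy in $E$ does not depend on the $\Fix(H,E)$
component. The ends of the path in [HTG] can therefore be moved into $U$ and
$gU'$, giving a connecting path, and Theorem~\ref{thmmain} applies. In
Section~\ref{secsimple}, by contrast, [HTP] fails because the $y$-axis would have
to lie in both $U$ and $S$.
\end{remark}

\section{Construction of robust {\sc rht}s in representations}\label{secconst}

We use two standard facts \cite[Chapter 0]{Br}. Every subgroup of $G$ is an
isotropy subgroup of some representation. Every irreducible representation of a
subgroup occurs in the restriction of an irreducible representation of $G$.

For finite groups we need a quantitative form of the first fact. Its case $H=1$
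is close to Moret\'o's bound \cite{Mo} on the dimension of a faithful
representation, which also rests on an irredundant family of kernels.

\begin{lemma}\label{lemiso}
Every subgroup $H$ of a finite group $G$ is an isotropy subgroup of a
representation of dimension at most $\sqrt{18|G|}$. Every irreducible
representation of $G$ has dimension at most $2\sqrt{|G|}$.
\end{lemma}

\begin{proof}
Let $W$ run over the irreducible representations of $G$, and put
$e_W=\dim\operatorname{End}_G(W)\leq4$. For any $L<G$, decomposing $\R[G/L]$ gives
\begin{equation}\label{eqperm}
[G:L]=\sum_W\frac{d_L(W)\dim W}{e_W}.
\end{equation}
The case $L=1$ proves the second statement.

Call $W$ \emph{good} if $d_H(W)\geq\dim W/(2|H|)$. By the case $L=1$, the
representations that are not good contribute less than $[G:H]/2$ to the sum for
$L=H$. So the good ones contribute more than $[G:H]/2$. Let $L_W>H$ be the
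pointwise stabilizer of $\Fix(H,W)$, and let $L$ be the intersection of the $L_W$
over good $W$. Then $d_L(W)=d_H(W)$ for good $W$, so $[G:L]>[G:H]/2$ by
(\ref{eqperm}). Hence $L=H$.

Choose a minimal family $W_1,\dots,W_k$ of good representations whose groups
$L_i=L_{W_i}$ intersect in $H$. By minimality, intersecting $L_i$ with the others
one at a time gives a strictly decreasing chain. Thus $|L_i|\geq2^{k-1}|H|$, and
(\ref{eqperm}) gives
\[
\frac{(\dim W_i)^2}{8|H|}\leq\frac{d_{L_i}(W_i)\dim W_i}{e_{W_i}}
\leq[G:L_i]\leq\frac{|G|}{2^{k-1}|H|}.
\]
Therefore $\sum_i\dim W_i\leq\sqrt{k^22^{4-k}|G|}\leq\sqrt{18|G|}$. A generic
$H$-fixed vector in $\bigoplus_iW_i$ has isotropy $H$.
\end{proof}

\subsection{The triples that occur}

\begin{theorem}\label{thmtriples}
Let $G$ be a compact Lie group and suppose $K,K'<H$. The following are equivalent.
\begin{itemize}
\item[(i)] Some action of $G$ has a robust \RHT\ with triple $(K,g,H)$.
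\item[(ii)] Some representation $V$ of $G$ has a robust \RHT\ with this triple.
\item[(iii)] Some representation $Y$ of $H$ has $d_K(Y)\neq d_{K'}(Y)$.
\end{itemize}
If $G$ is finite, one can take $\dim V<15\sqrt{|G|}$.
\end{theorem}

Condition (iii) says that $K$ and $K'$ have different dimension data in $H$, in
the sense of Larsen and Pink \cite{LP}. For finite $H$ it says that they are not
Gassmann equivalent, that is, some conjugacy class of $H$ meets them in different
numbers of elements. It holds for homoclinic triples satisfying [HTL], by taking
a faithful representation of $H/K$.

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by [HTI]. Assume (iii). We may
take $Y$ irreducible and contained in an irreducible representation $W$ of $G$.
Since $K$ and $K'$ are conjugate in $G$, we have $d_K(W)=d_{K'}(W)$. So one of $Y$
and $Y^\perp$, which we call $W_+$, has $d_K(W_+)>d_{K'}(W_+)$.

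Choose representations $R_1,R_2$ of $G$ with vectors $p_1,p_2$ of isotropy $H$
and $K$ respectively. With $m=1+\dim N_H(K)/K$, put
\[
V=R_1\oplus R_2\oplus R_2\oplus W^m,\qquad x=(p_1,0,0,0).
\]
The slice representation $E$ contains the last three summands. Let $U$ be the sum
of the first copy of $R_2$ and $W_+^m$, and let $S$ be its orthogonal complement
in $E$. Since $d_K(R_2)=d_{K'}(R_2)$, we have $d_K(U)-d_{K'}(U)\geq m$, which is
[HTI].

Let $\lambda$ be a smooth function equal to $0$ for $t\leq1/3$ and to $1$ for
$t\geq2/3$. Define
\[
c(t)=\bigl((1-\lambda(t))p_1+\lambda(t)gp_1,\ t(1-t)^2p_2,\ t^2(1-t)p_2,\ 0\bigr).
\]
As $K$ fixes $p_1$ and $gp_1$, this path has isotropy $K$ on $(0,1)$. It is a
connecting path, with $u=(0,p_2,0,0)$ and $s=(0,0,g^{-1}p_2,0)$. The ratio of the
norms of its third and second components is $t/(1-t)$. This ratio is
$G$-invariant, so the path is simple, and Theorem~\ref{thmmain} gives (ii).

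If $G$ is finite then $m=1$, and Lemma~\ref{lemiso} gives
$\dim V\leq(3\sqrt{18}+2)\sqrt{|G|}<15\sqrt{|G|}$.
\end{proof}

\subsection{Robust homoclinic attractors}

We say that $v$ has a \emph{robust homoclinic attractor} at $X$ if the following
holds for every $v'$ close to $v$, with $X'=Gx'$. The unstable manifold $W^u(X')$
is compact and asymptotically stable, and $W^u(X')\setminus X'$ is a nonempty
union of robust \RHT s.

\begin{theorem}\label{thmattr}
Let $K\lhd H$ be subgroups of a compact Lie group $G$, and suppose that $g\in G$
normalizes $H$ but not $K$. Then some representation $V$ of $G$ carries a robust
homoclinic attractor. If $G$ is finite, one can take $\dim V<11\sqrt{|G|}$.
\end{theorem}

The stability estimate in the proof is the familiar comparison of contraction
with expansion; compare \cite{KM}.

\begin{proof}
The subgroup $K'$ is normal in $H$. It is not contained in $K$, since distinct
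isomorphic compact Lie groups cannot be nested. Choose an irreducible
representation $U$ of $H$ that is trivial on $K$ but not on $K'$. The space
$\Fix(K',U)$ is $H$-invariant, so it is zero. Embed $U$ in an irreducible
representation $W$ of $G$, and take a representation $R$ with a vector $p$ of
isotropy $H$. Then $gp$ also has isotropy $H$, and $p\neq0$ because $g\notin H$.
Put
\[
V=R\oplus R\oplus W,\qquad x=(p,0,0),
\]
and let $S$ be the orthogonal complement of $U$ in $E$. Then
$\Fix(K',E)\subset S$, and in particular $g^{-1}U\subset S$. For finite $G$,
Lemma~\ref{lemiso} gives $\dim V\leq(2\sqrt{18}+2)\sqrt{|G|}<11\sqrt{|G|}$.

\medskip\noindent\emph{The vector field.}
Let $\lambda$ be as in the last proof. Let $\beta(t)=(1+t)\beta_0(t)$, where
$\beta_0$ is smooth, symmetric about $1/2$, positive on $(1/4,3/4)$ and zero
elsewhere. With $\mathbf S$ the unit sphere of $U$, define
$\Psi:(G\times_H\mathbf S)\times(0,1)\to V$ by
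\[
\Psi([f,u],t)=f\cdot\bigl((1-\lambda(t))p+\lambda(t)gp,\ \beta(t)p,\ t(1-t)u\bigr).
\]
For fixed $t$ this is an embedding, because the first two components together
have isotropy $H$. The norms of the last two components are invariants that
determine $(\beta(t),t(1-t))$, and this plane curve has nowhere zero derivative.
So $\Psi$ is an immersion. The curve takes the same value at distinct parameters
only at pairs $t\leq1/4$ and $1-t$. For these the images of $\Psi$ lie in
$G(x+U)\setminus X$ and $G(x+g^{-1}U)\setminus X$, which are disjoint because $U$
is $H$-invariant and $U\cap g^{-1}U=0$. Thus $\Psi$ is a proper embedding into
$V\setminus X$.

On a small tube take $v_T=0$ and $v_N(u,s)=(u,-2s)$. On both ends of the image of
$\Psi$ this field is a positive multiple of $\partial_t$. Continue it as a
positive multiple of $\partial_t$ over the whole image. Extend it to a vector
field $v$ on $V$ by a partition of unity and averaging.

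\medskip\noindent\emph{Persistence of the connections.}
Let $v'$ be close to $v$. In a ball $B$ independent of $v'$, the local invariant
manifolds of $v'_N$ are graphs of $H$-equivariant maps over $U$ and $S$. The
unstable one lies in $\Fix(K)$, because $K$ acts trivially on $U$. The stable one
contains $\Fix(K',B)$, because $\Fix(K',U)=0$.

At some time the flow of $v$ takes a small sphere in $U$ into $N^0g\Fix(K',B)$,
which is open in $\Fix(K)$. The flow of $v'$ does the same to the graph over this
sphere, and so takes it into the local stable manifold of $X'$. Hence every
trajectory in $W^u(X')\setminus X'$ is an \RHT. A point of the graph has the same
isotropy as its base point, so these \RHT s are robust.

\medskip\noindent\emph{Stability.}
Fix $v'$, put $\mathcal A=W^u(X')$, and use adapted coordinates centred at $x'$.
For some $\delta>0$, on $D=G\cdot\{|u|\leq\delta,\ |s|\leq\delta\}$ we have
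\[
\tfrac34|u|\leq\tfrac{d}{dt}|u|\leq\tfrac54|u|,\qquad
\tfrac{d}{dt}|s|\leq-\tfrac74|s|.
\]
By the last step, for each $\eta\in(0,\delta]$ there is a time $T(\eta)$ at which
the flow takes $G\cdot\{|u|=\delta,\ s=0\}$ into $G\cdot\{u=0,\ |s|<\eta\}$. In
particular $\mathcal A$ is compact.

Follow a trajectory from a point with $|u|=\delta$ and $|s|=\sigma$ small. At
time $T(\delta)$ it is in $D$ with $|u|\leq C\sigma$, where $C$ is a constant. If
$u=0$ it converges to $X'$. Otherwise it stays in $D$ for a time at least
$\frac45\log(\delta/C\sigma)$, and then leaves with $|u|=\delta$ and
\[
|s|\leq\delta(C\sigma/\delta)^{7/5}\leq\sigma/2 .
\]
Its greatest distance from $\mathcal A$ during this excursion tends to zero with
$\sigma$. Indeed, for any $\eta$, it is close to $\mathcal A$ up to time $T(\eta)$
by continuity, and afterwards it is in $D$ with $|s|<\eta$. Iterating, we see
that the trajectory stays close to $\mathcal A$ and converges to it.

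Finally, every point of $\mathcal A$ enters the open set
$G\cdot\{|u|<\delta,\ |s|<\sigma\}$. By compactness, all points near enough to
$\mathcal A$ do so in bounded time, while staying close to $\mathcal A$. From
there they remain within $O(\sigma)$ of $\mathcal A$, and either converge to $X'$
or begin an excursion. So $\mathcal A$ is asymptotically stable.
\end{proof}

\begin{remark}
The vector fields in Theorems~\ref{thmtriples} and~\ref{thmattr} can be taken to
be polynomial: approximate in $C^1$ on a large ball and average over $G$.
\end{remark}

\subsection{An example requiring dimension about $\sqrt{|G|}$}\label{secsharp}

Let $G$ be the affine group of the field with $2^k$ elements, where $k\geq2$, so
that $|G|=2^k(2^k-1)$. Theorem~\ref{thmattr} applies, with $H$ the group of
translations and $K<H$ of order $2$. Suppose that a representation $V$ has a
robust \RHT. The translations act nontrivially on $V$, since otherwise the action
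would factor through a cyclic group and [HTI] would fail. So $V$ contains a
nontrivial character of the translation group. As $G$ permutes the $2^k-1$ such
characters transitively,
\[
\dim V\geq2^k-1>\sqrt{|G|}-1 .
\]
Both of our dimension bounds are therefore optimal up to the constant.

\section{Classification of robust groups}\label{secclass}

A finite group is a \emph{T-group} if normality is transitive in it, or
equivalently if every subnormal subgroup is normal. A \emph{Dedekind group} is
one in which every subgroup is normal. A finite Dedekind group is either abelian
or the product of the quaternion group $Q_8$ with an abelian group. We use two
descriptions of the finite soluble T-groups.
\begin{itemize}
\item (Gasch\"utz \cite{Ga}.) They are the finite groups $G$ with an abelian Hall
subgroup $L$ of odd order, such that every subgroup of $L$ is normal in $G$ and
$G/L$ is Dedekind.
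\item (Robinson \cite{Ro}.) They are the finite groups $G$ such that, for every
Sylow subgroup $P$, each subgroup of $P$ is normal in $N_G(P)$.
\end{itemize}

\begin{theorem}\label{thmgroups}
For a compact Lie group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] Some representation of $G$ has a robust homoclinic attractor.
\item[(ii)] Some action of $G$ has a robust \RHT.
\item[(iii)] $G$ has a homoclinic triple.
\item[(iv)] $G$ is neither abelian nor a finite soluble T-group.
\end{itemize}
If $G$ is finite, the representation in (i) can be taken of dimension less than
$11\sqrt{|G|}$.
\end{theorem}

We call such groups \emph{robust}. In particular, a compact Lie group of positive
dimension is robust if and only if it is not abelian. The theorem contains the
results of \cite{AM} that abelian groups and $Q_8$ have no homoclinic triples,
and that $\D_n$ has one exactly when $4$ divides $n$.

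\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by [HTI].

\medskip\noindent\emph{(iii) implies (iv).}
Abelian groups have $K'=K$. For a finite soluble T-group we recall why $K$ and
$K'$ are always conjugate in $J=\langle K,K'\rangle$. (In other words, all
subgroups are pronormal; compare \cite{Pe,Ro}.) With $L$ as in Gasch\"utz's
theorem, $K\cap L$ and $KL$ are normal in $G$. So $K'\cap L=K\cap L$ and
$K'L=KL\supset J$. Modulo $K\cap L$, the groups $K$ and $K'$ are therefore
complements in $J$ to the abelian normal Hall subgroup $J\cap L$. They are
conjugate by the Schur--Zassenhaus theorem.

\medskip\noindent\emph{(iv) implies (i).}
We find $K$, $H$ and $g$ as in Theorem~\ref{thmattr}. Any finite subgroup of $G$
that is not a T-group provides them.

Suppose first that $G$ is finite. If every subgroup of $G$ is a T-group, then
every subgroup of a Sylow subgroup $P$, being subnormal in $N_G(P)$, is normal in
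it. By Robinson's theorem $G$ is then a soluble T-group, contrary to (iv).

Suppose next that the identity component $G^0$ is not abelian. Then it contains
$SO(3)$ or $SU(2)$, and hence one of the chains $\Z_2\lhd\D_2\lhd A_4$ and
$\Z_4\lhd Q_8\lhd SL_2(\F_3)$. In each chain the first term is not normal in the
last.

Finally suppose that $G^0$ is a nontrivial torus $T$. Passing to a subgroup, we
may assume that $G$ is minimal among the nonabelian subgroups containing $T$.
Every proper subgroup of the finite group $G/T$ is then abelian, so $G/T$ is
soluble \cite{MM}. Hence $G$ has a normal subgroup $H\supset T$ of prime index,
and $H$ is abelian by minimality. Take $g\notin H$. If $g$ fails to normalize
some subgroup $K$ of $H$, we are done.

Otherwise, by duality, $g$ preserves every subgroup of the character group
$\widehat H$, which is finitely generated and infinite. So $g$ sends each
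character $\chi$ of infinite order to $\pm\chi$. The sign is constant, because
every vector of $\widehat H\otimes\R$ coming from $\widehat H$ is an eigenvector.
The characters of infinite order generate $\widehat H$, and $G$ is not abelian,
so $g$ acts on $H$ by inversion. It follows that $[G:H]=2$ and $g^4=1$. Take
$t\in T$ of order $8$. Then $\langle g,t\rangle$ is a finite $2$-group, so
$\langle g\rangle$ is subnormal in it. It is not normal, since $tgt^{-1}=t^2g$,
where $t^2$ has order $4$ while $\langle g\rangle\cap H=\langle g^2\rangle$ has
order at most $2$. So $\langle g,t\rangle$ is not a T-group.
\end{proof}

\begin{remark}
The theorem does not depend on our requirement that perturbations preserve the
triple. If $G$ is not robust, apply the Baire argument in Theorem~\ref{thmmain}
to the finitely many pairs of isotropy types of $H$ on $E$. It gives arbitrarily
small perturbations after which $X$ has no \RHT\ at all.
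\end{remark}

\subsection{The proportion of robust groups}

\begin{corollary}
\begin{itemize}
\item[(i)] There is no robust group of order $n$ if and only if $n$ is cube-free
and $\gcd(n,p^2-1)=1$ for every prime $p$ with $p^2\mid n$.
\item[(ii)] Among isomorphism classes of groups of order at most $n$, the
proportion that are not robust is at most $2^{-(2/27-o(1))(\log_2n)^3}$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Suppose that $n$ satisfies the condition, and let $P$ be a Sylow $p$-subgroup
of a group $G$ of order $n$. If $|P|=p$, its subgroups are normal in $N_G(P)$. If
$|P|=p^2$, then $P$ is abelian, and $|N_G(P)/C_G(P)|$ divides both $n$ and the
part of $|\operatorname{Aut}P|$ prime to $p$. The latter divides $(p^2-1)^2$, so
$N_G(P)=C_G(P)$. By Robinson's theorem $G$ is a soluble T-group.

Conversely, if $p^3\mid n$, take a group of order $p^3$ that is not Dedekind. If
$p^2\mid n$ and a prime $r$ divides both $n$ and $p^2-1$, take
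$\Z_p^2\rtimes\Z_r$, with $\Z_r$ acting by a nonscalar matrix. Neither is a
T-group. Its product with a cyclic group is a robust group of order $n$.

(ii) A soluble T-group is a semidirect product of an abelian group $L$ with a
Dedekind group. Each element of the latter preserves all subgroups of $L$, and so
acts as $l\mapsto l^j$ for some integer $j$. For orders up to $n$ there are at
most $n^2$ abelian groups and $2n^2$ Dedekind groups. The Dedekind group has a
generating set of size at most $\log_2n$, so there are at most $n^{\log_2n}$
actions. This gives at most $2n^{4+\log_2n}$ groups that are not robust. On the
other hand, Higman \cite{Hi} showed that there are at least $2^{2m^2(m-6)/27}$
groups of order $2^m$. Take $m=\lfloor\log_2n\rfloor$.
\end{proof}

\section{Discussion}\label{secdiscuss}

The three levels of the existence problem have different answers. For a given
action, existence is decided by [HTI] and [HTP]. For a given triple it is decided
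by dimension data, and Section~\ref{secgass} shows that being a homoclinic triple
is not enough. For a given group, however, any homoclinic triple guarantees a
robust \RHT, and even an attractor, though possibly with a different triple.

Several questions remain. We have found the order of growth of the dimension
needed for a finite group, but not the best constant. We have determined the
groups, but not the triples, that occur in attractors. Theorem~\ref{thmmain} can
be applied to any one irreducible representation, but we do not know which groups
have a robust \RHT\ in an irreducible representation. That is the case of most
interest for steady-state bifurcation.

\begin{thebibliography}{99}

\bibitem{AM} P.~Ashwin and J.~Montaldi, Group theoretic conditions for existence
of robust relative homoclinic trajectories. \emph{Math. Proc. Cambridge Philos.
Soc.} {\bf 133} (2002), 125--141. We follow the numbering of arXiv:math/0201288.

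\bibitem{Br} G.~E. Bredon, \emph{Introduction to Compact Transformation Groups}.
Academic Press, 1972.

\bibitem{Fi} M.~J. Field, Equivariant dynamical systems. \emph{Trans. Amer. Math.
Soc.} {\bf 259} (1980), 185--205.

\bibitem{Ga} W.~Gasch\"utz, Gruppen, in denen das Normalteilersein transitiv ist.
\emph{J. Reine Angew. Math.} {\bf 198} (1957), 87--92.

\bibitem{Gas} F.~Gassmann, Bemerkungen zur vorstehenden Arbeit von Hurwitz.
\emph{Math. Z.} {\bf 25} (1926), 665--675.

\bibitem{GH} J.~Guckenheimer and P.~Holmes, Structurally stable heteroclinic
cycles. \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 103} (1988), 189--192.

\bibitem{Hi} G.~Higman, Enumerating $p$-groups I: Inequalities. \emph{Proc.
London Math. Soc.} (3) {\bf 10} (1960), 24--30.

\bibitem{Kr} M.~Krupa, Bifurcations of relative equilibria. \emph{SIAM J. Math.
Anal.} {\bf 21} (1990), 1453--1486.

\bibitem{KM} M.~Krupa and I.~Melbourne, Asymptotic stability of heteroclinic
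cycles in systems with symmetry. \emph{Ergodic Theory Dynam. Systems} {\bf 15}
(1995), 121--147.

\bibitem{LP} M.~Larsen and R.~Pink, Determining representations from invariant
dimensions. \emph{Invent. Math.} {\bf 102} (1990), 377--398.

\bibitem{MM} G.~A. Miller and H.~C. Moreno, Non-abelian groups in which every
subgroup is abelian. \emph{Trans. Amer. Math. Soc.} {\bf 4} (1903), 398--404.

\bibitem{Mo} A.~Moret\'o, On the minimal dimension of a faithful linear
representation of a finite group. arXiv:2102.01463.

\bibitem{Pe} T.~A. Peng, Finite groups with pro-normal subgroups. \emph{Proc.
Amer. Math. Soc.} {\bf 20} (1969), 232--234.

\bibitem{Per} R.~Perlis, On the equation $\zeta_K(s)=\zeta_{K'}(s)$. \emph{J.
Number Theory} {\bf 9} (1977), 342--360.

\bibitem{Po} O.~Podvigina, Classification and stability of simple homoclinic
cycles in $\R^5$. arXiv:1207.6609.

\bibitem{PC} O.~Podvigina and P.~Chossat, Simple heteroclinic cycles in $\R^4$.
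arXiv:1310.0298.

\bibitem{Ro} D.~J.~S. Robinson, A note on finite groups in which normality is
transitive. \emph{Proc. Amer. Math. Soc.} {\bf 19} (1968), 933--937.

\bibitem{So03} N.~Sottocornola, Robust homoclinic cycles in $\R^4$.
\emph{Nonlinearity} {\bf 16} (2003), 1--24.

\bibitem{So05} N.~Sottocornola, Simple homoclinic cycles in low-dimensional
spaces. \emph{J. Differential Equations} {\bf 210} (2005), 135--154.

\end{thebibliography}

\end{document}
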